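\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{step}{Step}
\newtheorem{cas}{Case}
\renewcommand{\labelenumi}{(\alph{enumi})}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\MO}{\mathcal{O}}
\newcommand{\fm}{\mathfrak{m}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Ex}{Ex}

\title[Nef divisors on Calabi--Yau pairs]{Nef divisors on Calabi--Yau pairs of any dimension in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Calabi--Yau pairs, generalised abundance, Seshadri constants, positive characteristic.}

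\begin{document}

\begin{abstract}
Let $(X,\Delta)$ be a $\bQ$-factorial klt Calabi--Yau pair of dimension $n$ over an $F$-finite field of any characteristic $p>0$, strongly $F$-regular if $n\geq 5$. We show that a nef divisor $L$ is numerically equivalent to an abundant one as soon as $\kappa(\Delta+aL)\geq n-2$ for some $a\geq 0$. For $n=2$ the condition is empty and the statement amounts to the semiampleness theorem of Bernasconi and Stigant. We obtain new cases of the semiampleness conjecture, the non-vanishing theorem for $\bQ$-factorial strongly $F$-regular pairs of any dimension, and a numerical criterion for genus one fibrations.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

On a variety with trivial log canonical class, every nef divisor is expected to come from a fibration.

\begin{conjecture}[Semiampleness conjecture]\label{conj}
Every nef $\bQ$-Cartier divisor on a projective klt pair $(X,\Delta)$ with $K_X+\Delta\equiv 0$ is num-semiample, that is, numerically equivalent to a semiample divisor.
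\end{conjecture}

In characteristic $0$ the conjecture was studied by Lazi\'c and Peternell \cite{LP}, and a proof is given in the recent preprint \cite{OAa}. In characteristic $p>0$, Bernasconi and Stigant proved it for surfaces over any field \cite{BS}. Log abundance for threefolds \cite{Xu,BWX,OAb} settles it for effective divisors on threefolds over algebraically closed fields of characteristic $p>3$. In higher dimension neither resolution of singularities nor the minimal model program (MMP) is available.

The hard part of \cite{BS} is to construct the fibration attached to a nef divisor which is not big. We carry this part over to all dimensions and all $p>0$. Call a nef divisor \emph{num-abundant} if, on some birational model, it is numerically the pull-back of a nef and big divisor under a fibration. For a pair of dimension $n$ and a nef divisor $L$ on it, consider the condition
\begin{equation}\tag{$*$}\label{star}
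n\leq 4,\quad\text{or}\quad \nu(L)\geq n-2,\quad\text{or the pair is strongly $F$-regular.}
\end{equation}
It holds, for example, for all log smooth klt pairs. Throughout, the base field $k$ is $F$-finite of characteristic $p>0$. It need not be perfect.

\begin{theorem}[see Theorem \ref{t-main}]\label{i-main}
Let $(X,\Delta)$ be a projective $\bQ$-factorial klt pair of dimension $n$ with $K_X+\Delta\equiv 0$, and let $L$ be a nef divisor satisfying \eqref{star}. Suppose that $\kappa(D)\geq n-2$ for some $D\equiv\Delta+aL$ with $a\in\bQ_{\geq 0}$. Then $L$ is num-abundant.
\end{theorem}

If $\kappa(\Delta)\geq n-2$, the hypothesis on $D$ holds for every nef $L$. This is always the case for surfaces, where we get back the theorem of \cite{BS}. That theorem, over imperfect fields, is an input to our proof.

\begin{corollary}[see Corollary \ref{c-semiample}]\label{i-semiample}
In Theorem \ref{i-main}, $L$ is num-semiample in each of the following cases:
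\begin{enumerate}
\item $\nu(L)\leq 1$;
\item $\nu(L)=2$ and $k\subseteq\overline{\mathbb F}_p$;
\item $n=3$ and $p>5$;
\item $L$ is strictly nef and $(X,\Delta)$ is strongly $F$-regular.
\end{enumerate}
\end{corollary}

Theorem \ref{t-main} is in fact proved for nef divisors $K_X+B+M$ with $K_X+B$ pseudo-effective and $M$ nef, which is the setting of the generalised abundance conjecture of \cite{LP}. The same method gives Shokurov's non-vanishing theorem in a strong form.

\begin{theorem}[see Theorem \ref{t-nonvan}]
Let $(X,B)$ be a projective $\bQ$-factorial klt pair and let $L$ be a nef divisor such that $L-(K_X+B)$ is nef and big. If \eqref{star} holds, then $L$ is num-abundant. If $(X,B)$ is strongly $F$-regular, then $\kappa(L)=\nu(L)$.
\end{theorem}

The closest earlier results are those of Cascini, Tanaka and Xu for $L$ of maximal nef dimension \cite[Theorem 1.4]{CTX} and of Witaszek for threefolds with $p>2$ \cite[Theorem 6]{Wit}. Finally, we obtain the positive characteristic version of a criterion of Koll\'ar \cite{Kol15}.

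\begin{corollary}[see Corollary \ref{c-elliptic}]
Let $X$ be a smooth projective variety of dimension $n\geq2$ with $K_X\equiv 0$. A nef divisor $L$ with $\nu(L)=n-1$ and $c_2(X)\cdot L^{n-2}>0$ is num-abundant, and it defines an almost holomorphic fibration in curves of arithmetic genus one.
\end{corollary}

We do not prove Conjecture \ref{conj} in full. The hypothesis on the Iitaka dimension remains. Moreover, outside the cases of Corollary \ref{i-semiample}, we construct the fibration only as an almost holomorphic map.

The proof compares two estimates. The Seshadri constant of $mN+H$ at a point lying on no $N$-trivial curve tends to infinity with $m$ (Proposition \ref{p-growth}). On the other hand, adding a log canonical divisor lowers the Seshadri constant along a fibre by at most a fixed amount (Proposition \ref{p-adjoint}). The second estimate combines the Frobenius jets of Musta\c t\u a and Schwede \cite{MS} with the surjectivity of relative trace maps used by Patakfalvi \cite{Pat}. Controlling the base of a fibration by the absolute Frobenius of the total space is an idea of Ejiri and Patakfalvi \cite{EP}. Restricting to the fibres of an Iitaka fibration is a standard reduction in characteristic $0$, as in \cite{LP}.

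\section{Preliminaries}

\subsection{Notation}
\begin{enumerate}
\item Varieties are integral, and divisors have rational coefficients. A \emph{contraction} is a projective morphism $f\colon X\to Z$ of normal varieties with $f_*\MO_X=\MO_Z$.
\item A \emph{pair} $(X,B)$ consists of a normal variety $X$ and a divisor $B\geq0$ with $K_X+B$ $\bQ$-Cartier. We follow \cite{Kol13} for singularities and \cite{Laz} for positivity. We write $\kappa$ and $\nu$ for the Iitaka and numerical dimensions.
\item Birational push-forward to a $\bQ$-factorial variety respects numerical equivalence, by the negativity lemma.
\item We let $k'$ be the fraction field of $k\otimes_{\mathbb F_p}k_1$, where $k_1$ is the perfect closure of an uncountable purely transcendental extension of $\mathbb F_p$. It is an uncountable $F$-finite regular extension of $k$.
\item \emph{Fujita vanishing} \cite[Theorem 1.5]{Keeler} is the following statement. Let $f$ be projective, $A$ an $f$-ample Cartier divisor and $\mathcal F$ coherent. Then there is $m_0$ such that $R^if_*\mathcal F(mA+N)=0$ for all $i>0$, $m\geq m_0$ and $f$-nef Cartier divisors $N$. It implies $h^i(\mathcal F(mN))=O(m^{d-i})$ for $N$ nef on a projective scheme of dimension $d$ \cite[Theorem 1.4.40]{Laz}.
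\end{enumerate}

We use the following results on surfaces.

\begin{theorem}\label{t-surf}
Let $(S,B)$ be a projective klt surface pair over a field of characteristic $p>0$.
\begin{enumerate}
\item \textup{\cite{Tan18,Tan20}} If $K_S+B$ is pseudo-effective, a $(K_S+B)$-MMP ends with a klt pair whose log canonical divisor is semiample.
\item \textup{\cite[Theorem 1.2]{BS}} If $K_S+B\equiv0$, every nef divisor on $S$ is num-semiample.
\end{enumerate}
\end{theorem}

\subsection{Strongly $F$-regular pairs}
A pair $(Y,B)$ is \emph{strongly $F$-regular} if for every integral Weil divisor $G\geq0$ the trace map
\[
F^e_*\MO_Y\bigl(-(p^e-1)K_Y-\lceil (p^e-1)B\rceil-G\bigr)\to\MO_Y
\]
is surjective for all sufficiently divisible $e$; see \cite{HW,SS}. The condition is open and implies klt. It survives decreasing $B$, adding a small multiple of an effective $\bQ$-Cartier divisor, passing to a projective bundle, and base change to $k'$. It holds if $Y$ is regular and $B$ has multiplicity less than $1$ at every point.

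\begin{lemma}\label{l-trace}
Let $(Y,B)$ be a projective pair which is strongly $F$-regular on an open set $V$, and let $A$ be ample. Then there are $q=p^e$, a Cartier divisor $\Lambda$ and a map $\phi\colon F^e_*\MO_Y(\Lambda)\to\MO_Y$, surjective on $V$, such that $A+K_Y+B+\Lambda/(q-1)$ is ample.
\end{lemma}

\begin{proof}
Fix an integer $b>0$ with $bB$ integral and $b(K_Y+B)$ Cartier. For $0\leq c<b$ put $R_c=-cK_Y-\lceil cB\rceil$. Choose a Cartier divisor $C$ and a Weil divisor $G$ with $0\leq R_c+C\leq G$ for all $c$. Write $q-1=ab+c$ with $0\le c<b$ and set $\Lambda=-ab(K_Y+B)-C$. If $\Lambda'=-(q-1)K_Y-\lceil(q-1)B\rceil$, then $\Lambda'-G\leq\Lambda\leq\Lambda'$. So the trace map defines $\phi$, which is surjective on $V$ for $e$ sufficiently divisible. Finally, $\Lambda/(q-1)$ tends to $-(K_Y+B)$ as $e$ grows.
\end{proof}

\subsection{Num-abundant divisors}

\begin{definition}
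A nef divisor $L$ on a normal projective variety $X$ is \emph{num-abundant} if there are a projective birational morphism $\pi\colon X_1\to X$, a contraction $f\colon X_1\to Z$ and a nef and big divisor $N$ on $Z$ with $\pi^*L\equiv f^*N$.
\end{definition}

If $X$ is $\bQ$-factorial, then $L'=\pi_*f^*N$ satisfies $L'\equiv L$ and $\kappa(L')=\nu(L')$. We need the nef reduction in the following form.

\begin{proposition}\label{p-nefred}
Let $L$ be a nef divisor on a normal projective variety $X$. There are a projective birational morphism $\pi\colon X_1\to X$, an equidimensional contraction $f\colon X_1\to Z$ and a nef divisor $N$ on the projective variety $Z$ such that:
\begin{enumerate}
\item $\pi^*L\equiv f^*N$;
\item for some dense open $Z^0\subseteq Z$, $\pi$ maps $f^{-1}(Z^0)$ isomorphically onto an open set $U\subseteq X$;
\item if $X'\to W$ is a contraction from a projective birational model over $X$, and $L$ is numerically trivial on its generic fibre, then $k(Z)\subseteq k(W)$;
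\item a very general closed point of $Z_{k'}$ lies on no $N$-trivial curve.
\end{enumerate}
\end{proposition}

\begin{proof}
Over an algebraically closed field, the nef reduction is a rational map which is proper over a dense open set and has connected $L$-trivial general fibres. After an uncountable field extension, it contracts every $L$-trivial curve through a very general point. It exists and is birationally unique \cite{Bau}, \cite[\S2.3]{Wit}.

In general, assume $k=H^0(X,\MO_X)$ and apply this to the normalisation $\overline X$ of $(X_{\overline k})_{\rm red}$. The resulting subfield of $\overline k(\overline X)$ is Galois stable. Taking symmetric functions of conjugates and $p$-th powers shows that it is algebraic over its intersection with $k(X)$. This intersection defines $X\dashrightarrow Z$, and properness over an open set descends along $\overline X\to X$. Thus (b) and (c) hold.

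Let $X_0\subseteq X\times Z$ be the closure of the graph, and let $T\subseteq X_0$ be a subvariety which is generically finite and dominant over $Z$. By flattening, we may assume that $Z$ is normal and that $X_0$ and $T$ are flat over $Z$. The fibres of $X_0\to Z$ are connected. By flatness and nefness, $L$ is numerically trivial on all of them. Let $N$ be the norm of $L|_T$ divided by $\deg(T/Z)$.

Let $C\subseteq Z$ be a curve. Each component of its preimage in $X_0$ dominates $C$. By the Hodge index theorem, on each component $L$ is numerically the pull-back of a divisor on $C$. The generic fibre over $C$ is connected, so these divisors all have the same degree. Restricting to $T$ shows that this degree is $N\cdot C$. This proves (a), with $X_1$ the normalisation of $X_0$.

By flatness again, every point of $X_0$ over $C$ lies on a curve dominating $C$. Hence (d) follows from the defining property of the nef reduction.
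\end{proof}

The \emph{nef dimension} of $L$ is $n(L)=\dim Z$. We have $\nu(L)=\nu(N)\leq n(L)$. By (c), $L$ is num-abundant if and only if $\nu(L)=n(L)$. By (d), this holds whenever $n(L)\leq1$.

\section{Seshadri constants along fibres}

\subsection{Growth in a nef direction}
Let $z$ be a closed point of a projective variety $Z$ of positive dimension, and let $E$ be the exceptional divisor of the blow-up of $\fm_z$. For $P$ ample, $\varepsilon(P;z)$ is the supremum of those $t$ for which the pull-back of $P$ minus $tE$ is nef.

\begin{proposition}\label{p-growth}
Let $N$ be nef and $H$ ample on $Z$. If no $N$-trivial curve passes through $z$, then $\varepsilon(mN+H;z)\to\infty$ as $m\to\infty$.
\end{proposition}

\begin{proof}
The sequence is non-decreasing. Suppose it is bounded. After rescaling, $N$ is Cartier and $H$ is very ample. By Fujita vanishing there is $a>0$ such that $P_m=mN+aH$ is $0$-regular with respect to $H$ for all $m\geq0$. Put $V_m=H^0(Z,P_m)$ and consider
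\[
0\to\mathcal K_m\to V_m\otimes\MO_Z\to\MO_Z(P_m)\to0 .
\]
By regularity, $V_m\otimes H^0(jH)\to H^0(P_m+jH)$ is surjective and $H^i(P_m+jH)=0$ for $j\geq0$ and $i>0$. So $\mathcal K_m(jH)$ has no higher cohomology as soon as $j\ge0$ and $\MO_Z(jH)$ has none. Hence there is $b>0$, independent of $m$, such that $\mathcal K_m(bH)$ is globally generated.

Choose an integer $\rho$ with $\varepsilon(P_m;z)<\rho$ for all $m$. Let $V'_m\subseteq V_m$ consist of the sections lying in $\fm_z^\rho$, and let $W_m$ be its base locus. The codimension $c$ of $V_m'$ is at most $\dim_k\MO_Z/\fm_z^\rho$. Since $P_m-\rho E$ is negative on the strict transform of some curve through $z$, the set $W_m$ has a component $W\ni z$ of dimension $w\geq1$.

The set $W_m$ is the locus where $\mathcal K_m\to(V_m/V'_m)\otimes\MO_Z$ is not surjective. As $\mathcal K_m(bH)$ is globally generated, $W_m$ is cut out by $c\times c$ minors, which are sections of $\MO_Z(cbH)$. By B\'ezout's theorem,
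\[
H^w\cdot W\leq (cb)^{\dim Z}H^{\dim Z}.
\]
On $W$ we have a surjection $(V_m/V_m')\otimes\MO_W\to\MO_W(P_m)$. Its kernel is locally free of rank $c-1$ and is a quotient of $\mathcal K_m$. Taking determinants, we see that $(c-1)bH-P_m$ is nef on $W$. Therefore
\[
m\,(N\cdot H^{w-1}\cdot W)\leq (c-1)b\,(H^w\cdot W).
\]
The right-hand side is bounded independently of $m$. For large $m$ the integer $N\cdot H^{w-1}\cdot W$ thus vanishes. So $N|_W\equiv0$, a contradiction.
\end{proof}

\subsection{Adding a log canonical divisor}
Fix a contraction $f\colon Y\to Z$ of projective varieties with $\dim Z>0$, and a closed point $z\in Z$. Put $Y_z=f^{-1}(z)$ and $I=\fm_z\MO_Y$. Let $r$ be the minimal number of generators of $\fm_z\MO_{Z,z}$.

\begin{definition}
For a $\bQ$-Cartier divisor $P$ on $Y$, let $s(P)$ be the supremum of the ratios $j/\ell$, with $j\geq0$ and $\ell>0$, such that $\ell P$ is Cartier and $I^j\otimes\MO_Y(\ell P)$ is generated along $Y_z$ by its global sections.
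\end{definition}

On divisors with $s\geq0$, the function $s$ is homogeneous and superadditive. We have $s(P)\geq0$ if $P$ is ample, or if $P$ is effective with support disjoint from $Y_z$. For $P$ ample on $Z$ we have $s(f^*P)\geq\varepsilon(P;z)$.

\begin{lemma}\label{l-volume}
Let $T\subseteq Y$ be a subvariety of dimension $d\geq1$ such that $T\cap Y_z$ is finite and non-empty. If $s(P)\geq0$, then $\vol(P|_T)\geq s(P)^d$.
\end{lemma}

\begin{proof}
Take $j$ and $\ell$ as in the definition. The sections of $I^j\otimes\MO_Y(\ell P)$ generate on $T$ an ideal $I^j\mathfrak c$, where $V(\mathfrak c)$ misses $Y_z$. Blow up $\mathfrak c$, with exceptional divisor $G$. Then $P'=\ell P-G$ is free outside a finite set, hence nef. Now blow up $I$, with exceptional divisor $E$. Then $P'-jE$ is free, so $0\leq(P'-jE)^d\leq P'^d-j^d$. Thus $\vol(\ell P|_T)\geq P'^d\geq j^d$.
\end{proof}

The point of the next estimate is that the loss $r+1$ does not depend on $P$.

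\begin{proposition}\label{p-adjoint}
Let $(Y,B)$ be a pair which is strongly $F$-regular along $Y_z$. Let $P$ and $Q$ be $\bQ$-Cartier divisors with $s(P),s(Q)\geq0$. Suppose that
\begin{enumerate}
\item $P$ is $f$-ample over a neighbourhood of $z$;
\item $P-(K_Y+B)-Q$ is ample.
\end{enumerate}
Then $s(P)\geq s(Q)-r-1$.
\end{proposition}

\begin{proof}
We may assume $s(P)<\infty$. Let $V$ be the preimage of a small affine neighbourhood of $z$. Then $(Y,B)$ is strongly $F$-regular on $V$, the divisor $P|_V$ is ample, and $I|_V$ is generated by $r$ functions. By Lemma \ref{l-trace} there is $\phi\colon F^e_*\MO_Y(\Lambda)\to\MO_Y$, surjective on $V$, such that
\[
A:=P-\Theta-Q\ \text{ is ample, where } q=p^e \text{ and } \Theta=-\Lambda/(q-1).
\]
Let $M=\ell P$ with $\ell$ large and divisible. Put $M_0=M$ and $M_{i+1}=qM_i+\Lambda$. Then
\[
M_i=M+(q^i-1)(M-\Theta),\qquad M-\Theta=(\ell-1)P+Q+A.
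\]
Twisting and iterating $\phi$ gives maps $\phi^i\colon F^{ei}_*\MO_Y(M_i)\to\MO_Y(M)$.

\setcounter{step}{0}
\begin{step}
\emph{We can fix $\ell$ so that $\MO_V(M)$ is globally generated and all the maps $H^0(V,M_i)\to H^0(V,M)$ are surjective.}

With $\mathcal K=\ker\phi$, we have exact sequences on $V$
\[
0\to\mathcal K(M_i)\to F^e_*\MO_V(M_{i+1})\to\MO_V(M_i)\to0.
\]
For large $\ell$ the divisor $M-\Theta$ is relatively nef on $V$. Fujita vanishing then gives $H^1(V,\mathcal K(M_i))=0$ for all $i\geq0$ at once.
\end{step}

Now let $\sigma$ be an integer with $r\leq\sigma<(\ell-1)s(P)+s(Q)$.

\begin{step}
\emph{For $i\gg0$, the map $H^0(Y,M_i)\to H^0(Y,\MO_Y(M_i)\otimes\MO_Y/I^{q^i\sigma})$ is surjective.}

By superadditivity we can find integers $h>0$ and $j_0>h\sigma$, and an ideal $\mathfrak a=I^{j_0}\mathfrak c$ with $V(\mathfrak c)\cap Y_z=\emptyset$, such that $hA$ is Cartier and
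\[
\mathfrak a\otimes\MO_Y\bigl(h((\ell-1)P+Q)\bigr)
\]
is globally generated. If $E$ is the exceptional divisor of the blow-up of $\mathfrak a$, then $h(M-\Theta)-E$ is ample. Write $q^i-1=uh+v$ with $0\leq v<h$. The Cartier divisors $M_i-uh(M-\Theta)$ range over a finite set. So Serre vanishing on the blow-up gives $H^1(Y,\mathfrak a^u\otimes\MO_Y(M_i))=0$ for $i\gg0$. The claim follows, because $\MO_Y/I^{uj_0}$ is a direct summand of $\MO_Y/\mathfrak a^u$ and $uj_0\geq q^i\sigma$ for $i\gg0$. More precisely, this proves the only form of the claim we use: every section of $M_i$ over $V$ agrees with a global section modulo $I^{uj_0}$, hence modulo $I^{q^i\sigma}$.
\end{step}

\begin{step}
\emph{We have $s(M)\geq\sigma-r$.}

Put $j=\sigma-r$. Since $I|_V$ has $r$ generators, $I^{q^i\sigma}\subseteq(I^{j+1})^{[q^i]}$. So $\phi^i$ maps $I^{q^i\sigma}\otimes\MO_Y(M_i)$ into $I^{j+1}\otimes\MO_Y(M)$.

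Let $\alpha\in H^0(V,I^j\otimes\MO_Y(M))$ and take $i\gg0$. By Step 1, $\alpha=\phi^i(\beta)$ for some $\beta\in H^0(V,M_i)$. By Step 2, some $\beta'\in H^0(Y,M_i)$ agrees with $\beta$ modulo $I^{q^i\sigma}$. Then $\phi^i(\beta')$ is a global section of $I^j\otimes\MO_Y(M)$ which agrees with $\alpha$ modulo $I^{j+1}$. The sections $\alpha$ generate $I^j\otimes\MO_V(M)$. By Nakayama's lemma, the global sections generate this sheaf along $Y_z$.
\end{step}

The inequality $s(M)\geq\sigma-r$ is trivial when $\sigma<r$. It therefore holds for every integer $\sigma<(\ell-1)s(P)+s(Q)$, and so
\[
\ell s(P)=s(M)\geq(\ell-1)s(P)+s(Q)-r-1.\qedhere
\]
\end{proof}

\section{Generalised abundance in higher dimension}

\subsection{A criterion for num-abundance}

\begin{proposition}\label{p-criterion}
Let $(X,B)$ be a projective $\bQ$-factorial klt pair of dimension $n$. Let $M$ and $L=K_X+B+M$ be nef, and assume \eqref{star}. With the notation of Proposition \ref{p-nefred}, let $H$ be ample on $Z$ and put $H_X=\pi_*f^*H$. Suppose that
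\[
aL+B+M\equiv H_X+E+M'
\]
with $a\in\bQ_{\geq0}$, $E\geq0$ and $M'$ nef. Then $L$ is num-abundant.
\end{proposition}

\begin{proof}
Let $d=\dim Z$. We may assume $d\geq2$, and we must show that $\nu(L)\geq d$. By \eqref{star}, either $(X,B)$ is strongly $F$-regular or $n-d\leq2$.

For a small rational $t>0$ put $B'=(1-t)B+tE$. Then
\begin{equation}\label{e-perturb}
K_X+B'\equiv cL-M''-tH_X,
\end{equation}
where $c=1+ta$ and $M''=(1-t)M+tM'$ is nef.

\setcounter{step}{0}
\begin{step}
\emph{After shrinking $Z^0$, there is a projective pair $(Y,B_Y)$, birational over $X_1$ and strongly $F$-regular over $Z^0$, such that
\[
K_Y+B_Y=\pi^*(K_X+B')+R.
\]
Here $R$ is an effective $\pi$-exceptional Cartier divisor disjoint from $f^{-1}(Z^0)$, and $\pi$, $f$ also denote the maps from $Y$.}

We first find a normal projective model $Y_1\to X_1$ whose generic fibre over $Z$, with the crepant pull-back of $B'$, is a strongly $F$-regular pair. If $(X,B)$ is strongly $F$-regular, so is $(X,B')$, and we take $Y_1=X_1$.

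Otherwise, by Proposition \ref{p-nefred}(b), $B'$ induces a klt pair of dimension at most $2$ on the generic fibre. In dimension at most $1$ this pair is already strongly $F$-regular. In dimension $2$, start from the minimal resolution and repeatedly blow up a point where the crepant boundary has multiplicity at least $1$. The boundary stays effective. The process stops, because a klt surface pair has only finitely many exceptional divisors of non-positive discrepancy. The result is regular with multiplicities less than $1$, so it is strongly $F$-regular. We extend it to a model $Y_1$.

Shrink $Z^0$, and $U$ with it, so that over $Z^0$ the crepant boundary on $Y_1$ is effective and gives a strongly $F$-regular pair. Let $C\subseteq X$ be the part outside $U$ of the image of the exceptional locus of $Y_1\to X$. It is closed, of codimension at least $2$. Let $Y$ be the normalised blow-up of $I_C\MO_{Y_1}$. Every component with negative coefficient in the crepant boundary on $Y$ lies over $C$. So we can take for $R$ a large multiple of the Cartier divisor defined by $I_C\MO_Y$.
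\end{step}

By the negativity lemma, $\pi^*H_X=f^*H+R'$ with $R'\geq0$. Since $U\to Z^0$ is a morphism, $R'$ is disjoint from $f^{-1}(Z^0)$. We now base change to $k'$ and fix a very general closed point $z\in Z^0$. Fix also an ample divisor $A$ on $Y$.

\begin{step}
\emph{There is $m>0$ such that $P_\delta=(m+c)\pi^*L+R+\delta A$ satisfies $s(P_\delta)\geq1$ for all rational $\delta>0$.}

By Propositions \ref{p-nefred}(d) and \ref{p-growth}, we can choose $m$ with $\varepsilon(mN+tH;z)\geq r+2$. Put
\[
Q=f^*(mN+tH)+tR'.
\]
Then $s(Q)\geq r+2$. Also $s(P_\delta)\geq0$, and $P_\delta$ is $f$-ample over $Z^0$. By \eqref{e-perturb},
\[
P_\delta-(K_Y+B_Y)-Q\equiv\pi^*M''+\delta A,
\]
which is ample. The claim follows from Proposition \ref{p-adjoint}.
\end{step}

\begin{step}
\emph{We have $\nu(L)\geq d$.}

Let $T_X\subseteq X$ be a general complete intersection of very ample divisors, of dimension $d$. The fibre of $U$ over $z$ is projective of dimension $n-d$, and it meets $\pi(\Ex\pi)$ in smaller dimension. So $T_X$ meets this fibre in a non-empty finite set over which $\pi$ is an isomorphism. Lemma \ref{l-volume} therefore applies to the strict transform $T\subseteq Y$, and gives $\vol(P_\delta|_T)\geq1$.

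As $T_X\cap C$ has codimension at least $2$ in $T_X$, the divisor $R|_T$ is exceptional over $T_X$ and does not affect the volume. Letting $\delta\to0$, we get
\[
(m+c)^d\,(L^d\cdot T_X)=\vol\bigl(((m+c)\pi^*L+R)|_T\bigr)\geq1.\qedhere
\]
\end{step}
\end{proof}

\subsection{Reduction to surfaces}
Theorem \ref{i-main} is the case $K_X+B\equiv0$ of the following result.

\begin{theorem}\label{t-main}
Let $(X,B)$ be a projective $\bQ$-factorial klt pair of dimension $n$. Suppose that
\begin{enumerate}
\item $K_X+B$ is pseudo-effective;
\item $M$ and $L=K_X+B+M$ are nef, and \eqref{star} holds;
\item $aL+B-D$ is nef for some $a\in\bQ_{\geq0}$ and some $D$ with $\kappa(D)\geq n-2$.
\end{enumerate}
Then $L$ is num-abundant.
\end{theorem}

Condition (c) holds if $\kappa(B)\geq n-2$. It also holds if $\kappa(K_X+B)\geq n-2$, with $a=1$ and $D=K_X+2B$.

\begin{proof}
We may assume $n\geq2$. Choose $m>0$ with $mD$ Cartier, and non-zero sections $s_0,\dots,s_{n-2}$ of $mD$ such that the ratios $s_i/s_0$, $i\ge1$, are algebraically independent. Let $\mu\colon X_2\to X$ be the normalised blow-up of their base ideal. We get a surjective morphism $g\colon X_2\to\bP^{n-2}$ with
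\[
\mu^*(mD)\sim g^*H_0+R,
\]
where $H_0$ is the hyperplane class and $R\geq0$ has support containing $\Ex\mu$. The generic fibre $S$ of $g$ is a normal projective surface over $k(\bP^{n-2})$. Let $L_S$ and $R_S$ be the restrictions of $\mu^*L$ and $R$.

Let $H$ and $H_X$ be as in Proposition \ref{p-criterion}. It is enough to prove that
\begin{equation}\label{e-dominate}
L+mD\equiv\delta H_X+E\quad\text{for some rational $\delta>0$ and some $E\geq0$.}
\end{equation}
Indeed, we then have
\[
(a+\tfrac1m)L+B+M\equiv\tfrac\delta mH_X+\tfrac1mE+\bigl(M+(aL+B-D)\bigr),
\]
and Proposition \ref{p-criterion} applies. There are two cases.

\setcounter{cas}{0}
\begin{cas}
Suppose $L_S\cdot(L_S+R_S)>0$. Then $L_S+R_S$ is big, so $\mu^*L+R+bg^*H_0$ is big for $b\gg0$. Since $\mu^*L+R$ is pseudo-effective, the same holds for $b=1$. So $L+mD$ is big, which gives \eqref{e-dominate}.
\end{cas}

\begin{cas}
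Suppose $L_S^2=L_S\cdot R_S=0$. Take a log resolution $S'\to S$, and write the pull-back of $K_X+B$ to $S'$ as $K_{S'}+B^+-B^-$, where $B^+,B^-\geq0$ have no common component. The pair $(S',B^+)$ is klt and $K_{S'}+B^+$ is pseudo-effective. Let $L'$ and $M_{S'}$ be the pull-backs of $L$ and $M$. Each component of $B^-$ is exceptional over $S$ or lies over $R_S$, so $L'\cdot B^-=0$. Hence
\[
L'\cdot(K_{S'}+B^+)=L'\cdot(L'-M_{S'})\leq0.
\]

Let $h\colon(S',B^+)\to(S'',B'')$ be given by Theorem \ref{t-surf}(a). Then $K_{S'}+B^+=h^*(K_{S''}+B'')+E'$, where $E'\geq0$ has support $\Ex h$. Both summands must have degree zero against $L'$. So $L'\equiv h^*L''$ with $L''$ nef and $L''\cdot(K_{S''}+B'')=0$. If $K_{S''}+B''\equiv0$, then $L''$ is num-semiample by Theorem \ref{t-surf}(b). Otherwise $L''$ is numerically proportional to the semiample divisor $K_{S''}+B''$, by the Hodge index theorem. Either way, $L'$ is num-semiample.

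Put $\widetilde L=\mu^*L+g^*H_0$ and $w=n-2+\nu(L_S)$. Spreading out the contraction defined by $L'$ gives a fibration of a model of $X_2$ over a base of dimension $w$. The nef divisor $\widetilde L$ is numerically trivial on its generic fibre, so $n(\widetilde L)\leq w$. On the other hand, for $A$ ample on $X_2$,
\[
\widetilde L^{w}\cdot A^{n-w}\geq(g^*H_0)^{n-2}\cdot(\mu^*L)^{\nu(L_S)}\cdot A^{n-w}>0.
\]
Thus $\widetilde L$ is num-abundant. On some model $X_3$ it is numerically the pull-back of a big divisor $N_W$ under a contraction $X_3\to W$.

Both summands of $\widetilde L$ are nef, so $L$ is numerically trivial on the generic fibre of $X_3\to W$. By Proposition \ref{p-nefred}(c), after passing to higher models we have a morphism $u\colon W\to Z$. For small $\delta>0$, the divisor $N_W-\delta u^*H$ is $\bQ$-linearly equivalent to an effective one. Pulling back to $X_3$, adding the pull-back of $R$ and pushing forward to $X$, we obtain \eqref{e-dominate}.\qedhere
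\end{cas}
\end{proof}

\begin{remark}
One cannot replace klt by log canonical. Let $\mathcal N$ be a non-torsion line bundle of degree $0$ on an elliptic curve, and let $S_0,S_1$ be the two disjoint sections of $X=\bP(\MO\oplus\mathcal N)$. Then $K_X+S_0+S_1\sim0$, and $S_0$ is nef with $\nu(S_0)=1$ and $n(S_0)=2$.
\end{remark}

\subsection{Non-vanishing}

\begin{theorem}\label{t-nonvan}
Let $(X,B)$ be a projective $\bQ$-factorial klt pair of dimension $n$. Let $L$ be a nef divisor such that $M=L-(K_X+B)$ is nef and big. If \eqref{star} holds, then $L$ is num-abundant. If $(X,B)$ is strongly $F$-regular, then $\kappa(L)=\nu(L)$.
\end{theorem}

\begin{proof}
Since $B+M$ is big, the first claim follows from Proposition \ref{p-criterion} with $H$ small.

For the second, we may assume that $L$ is Cartier and, after perturbing $B$, that $M$ is ample. Put $d=\nu(L)=n(L)$ and let $f\colon X_1\to Z$ be as in Proposition \ref{p-nefred}. Let $\rho\colon\bP=\bP(\MO_X\oplus\MO_X(L))\to X$, with tautological class $\xi$. It has two disjoint sections $S_0\sim\xi-\rho^*L$ and $S_1\sim\xi$. The divisor $\widetilde L=\xi+2\rho^*L$ is nef, and
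\[
\widetilde L-(K_{\bP}+\rho^*B)\sim_{\bQ}3\xi+\rho^*M
\]
is ample. By the first claim, $\widetilde L$ is num-abundant. From $\xi^2=\xi\cdot\rho^*L$ we get $n(\widetilde L)=\nu(\widetilde L)\leq d+1$.

Let $\Phi$ be the reduced geometric generic fibre of the nef reduction of $\widetilde L$. It has dimension at least $n-d$, and both $\xi$ and $\rho^*L$ are numerically trivial on it. So $\Phi$ misses $S_0$ and $S_1$. It follows that $\rho$ is finite on $\Phi$ and that $\rho^*L|_\Phi\sim0$. By Proposition \ref{p-nefred}(c), $\Phi$ maps into the geometric generic fibre of $f$, and hence onto it.

Taking norms, $L$ is torsion on the normalisation of the reduced geometric generic fibre of $f$. Since the generic fibre is normal, this normalisation is universally homeomorphic to the geometric generic fibre. So $L$ is torsion on the generic fibre \cite[Lemma 1.4]{Keel}.

A nef divisor which is torsion on the generic fibre of an equidimensional contraction descends to the base \cite[\S2.3]{Wit}. Thus $\pi^*L\sim_{\bQ}f^*L_Z$ for a Weil $\bQ$-divisor $L_Z$. The restriction of $\pi^*L\equiv f^*N$ to a general multisection is big, so pushing forward shows that $L_Z$ is big. Hence $\kappa(L)=d$.
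\end{proof}

\section{Semiampleness and fibrations on Calabi--Yau pairs}

\subsection{Cases of the semiampleness conjecture}

\begin{corollary}\label{c-semiample}
Let $(X,\Delta)$ and $L$ be as in Theorem \ref{i-main}. Then $L$ is num-semiample in cases \textup{(a)--(c)} of Corollary \ref{i-semiample}, and ample in case \textup{(d)}.
\end{corollary}

\begin{proof}
By Theorem \ref{t-main}, $\pi^*L\equiv f^*N$ with $N$ nef and big on $Z$. In case (a), $N$ is ample. In case (b), $N$ is semiample, like every nef and big divisor on a surface over $\overline{\mathbb F}_p$ \cite[Corollary 0.3]{Keel}. In both cases the morphism defined by $f^*N$ contracts the fibres of $\pi$, so it factors through $X$.

For (c) we use two theorems on klt threefold pairs $(X,B)$ in characteristic $p>5$. A nef divisor $L$ with $L-(K_X+B)$ nef and big is semiample \cite[Theorem 1.4]{DW}. If $X$ is projective over a base with positive-dimensional image and $K_X+B$ is relatively nef, then $K_X+B$ is relatively semiample \cite[Theorem 1.1]{BBS}.

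The first theorem settles $\nu(L)=3$, so assume $\nu(L)=2$. The finitely many $N$-trivial curves on the surface $Z$ can be contracted to a normal proper algebraic space $Z_0$ \cite[Theorem 1.9]{Keel}. The map $X_1\to Z_0$ factors through a morphism $h\colon X\to Z_0$. Choose $0\leq G\equiv L$ and $t>0$ with $(X,\Delta+tG)$ klt. Then $K_X+\Delta+tG\equiv tL$ is numerically trivial over $Z_0$. The second theorem, applied over \'etale charts, shows that a multiple of this divisor is $h^*N_0$ for a line bundle $N_0$. The pull-back of $N_0$ to $Z$ is numerically a positive multiple of $N$. So $N_0$ is ample, by the Nakai--Moishezon criterion for algebraic spaces \cite[Theorem 3.11]{Kol90}.

In case (d) we have $n(L)=n$, so $L\sim_\bQ A+E$ with $A$ ample and $E\geq0$. Choose $t>0$ with $(X,\Delta+tE)$ strongly $F$-regular. Let $T\subseteq X$ be a subvariety of dimension $d\geq1$ and let $z\in T$ be a closed point. Apply Proposition \ref{p-adjoint} to this pair and the identity of $X$, with
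\[
Q=mL+tA,\qquad P=(m+t)L+\delta A.
\]
By Proposition \ref{p-growth}, for some $m$ we get $s(P)\geq1$ for all rational $\delta>0$. Lemma \ref{l-volume} gives $(m+t)^d(L^d\cdot T)\geq1$. So $L$ is ample by the Nakai--Moishezon criterion.
\end{proof}

\subsection{Genus one fibrations}
When $\nu(L)=n-1$, the Hilbert polynomial can supply the sections needed in Theorem \ref{i-main}.

\begin{corollary}\label{c-elliptic}
Let $(X,\Delta)$ be a projective $\bQ$-factorial klt pair of dimension $n\geq2$ with $K_X+\Delta\equiv0$, and let $L$ be a nef Cartier divisor with $\nu(L)=n-1$. If $\chi(X,mL)\geq cm^{n-2}$ for some $c>0$ and all $m\gg0$, then $L$ is num-abundant.

This applies if $X$ is smooth, $\Delta=0$ and $c_2(X)\cdot L^{n-2}>0$. In that case the generic fibre of the nef reduction of $L$ is a regular curve of arithmetic genus one.
\end{corollary}

\begin{proof}
We claim that $h^i(X,mL)=O(m^{n-3})$ for $i\geq2$. Only $i=2$ needs an argument, and we may work over $k'$. By Fujita vanishing, there is an integral very ample divisor $H$ with $H^2(X,mL+H)=0$ for all $m\geq0$. Since $L|_H$ is big, we can write $aL|_H\sim A+E$, with $E$ effective Cartier and $A$ so ample that $H^1(H,A+H+jL)=0$ for all $j\geq0$. For $m\geq a$, the two restriction sequences give
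\[
h^2(X,mL)\leq h^1(H,mL+H)\leq h^1(E,mL+H)=O(m^{n-3}).
\]
Hence $h^0(X,mL)\geq\chi(X,mL)-O(m^{n-3})$, and $\kappa(L)\geq n-2$. Condition \eqref{star} holds because $\nu(L)=n-1$. So Theorem \ref{i-main} applies with $D=\Delta+L$.

If $X$ is smooth and $K_X\equiv0$, Riemann--Roch gives
\[
\chi(X,mL)=\frac{c_2(X)\cdot L^{n-2}}{12\,(n-2)!}\,m^{n-2}+O(m^{n-3}).
\]
By Proposition \ref{p-nefred}(b), the generic fibre of the nef reduction is a regular projective curve whose canonical divisor is the restriction of $K_X$. So it has arithmetic genus one.
\end{proof}

\end{document}
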